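\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}

\title{The Extent to Which Keller's Conjecture Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n$ be the largest number for which $\R^n$ has a unit cube tiling in which every facet of every cube is adjacent to at least $N_n$ other cubes. Keller's conjecture is the statement $N_n=1$, which is known to hold exactly when $n\le 7$. We determine $N_n$ up to a polynomial factor: $2^n/n^{41}\le N_n<2^n/n$ for all $n\ge 2$. Thus, instead of some facet being covered by one cube, all facets can be split among nearly as many cubes as counting allows. We also construct tilings in which every facet is adjacent to $2^{(1-\varepsilon)n}$ cubes and all contacts between cubes have exponentially small area. The proofs rest on a recursive substitution into one tiling of dimension $42$ and need no computer.
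\end{abstract}

\section{Introduction}\label{sec:intro}

Keller's conjecture of 1930~\cite{keller} asserts that whenever translates of the unit cube tile $\R^n$, two of them have a whole facet, that is, an $(n-1)$-dimensional face, in common. For lattice tilings this had been conjectured by Minkowski and was proved by Haj\'os~\cite{hajos}. Perron~\cite{perron} settled the general case for $n\le 6$ in 1940.

In 1992, Lagarias and Shor~\cite{ls92} used the graphs of Corr\'adi and Szab\'o~\cite{cs} to find counterexamples for $n\ge 10$. In 2002, Mackey~\cite{mackey} extended this to $n\ge 8$. The remaining case was decided by Brakensiek, Heule, Mackey, and Narv\'aez~\cite{bhmn}, who combined reductions of Kisielewicz and {\L}ysakowska with satisfiability solving to prove the conjecture for $n=7$.

These results tell us where the conjecture fails, but not by how much. Lagarias and Shor took up that question for faces of lower dimension: in~\cite{ls94} they built tilings in which no two cubes have a common face of dimension above $n-\frac13\sqrt n$. In this paper we take it up for the facets themselves. If no facet need be covered by one neighboring cube, must some facet at least be covered by a few?

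Call a cube of a tiling \emph{adjacent} to a facet $F$ of another cube if its closure meets $F$ in a set of positive $(n-1)$-dimensional volume. We refer to this volume as the \emph{area} of the contact. Let $N_n$ be the largest integer such that, in some cube tiling of $\R^n$, every facet of every cube is adjacent to at least $N_n$ cubes. Keller's conjecture in dimension $n$ is equivalent to $N_n=1$. So the results above say that $N_n=1$ for $n\le 7$ and $N_n\ge 2$ for $n\ge 8$. We are not aware of any published estimate for the growth of $N_n$.

Our main result gives this growth up to a polynomial factor.

\begin{thm}\label{thm:main}
For every $n\ge 2$,
\[
\frac{2^n}{n^{41}}\;\le\; N_n\;\le\;\frac{2^n-1}{n}.
\]
The lower bound holds for a $2\Z^n$-periodic tiling with corners in $\frac1{n^2}\Z^n$.
\end{thm}

The upper bound is a simple count: the $n$ facets at one vertex of a cube are adjacent to at most $2^n-1$ cubes in total. A tiling built by stacking generically shifted layers attains this total, but divides it very unevenly, as $1+2+4+\dots+2^{n-1}$. Keller's conjecture says that a term equal to $1$ always occurs at some cube. Theorem~\ref{thm:main} shows that, on the contrary, the terms can all be within a polynomial factor of $2^n$, at all cubes at once.

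One might hope instead that some two cubes always share a sizable part of a facet. At a small cost in the number of neighbors, this can be ruled out as well.

\begin{thm}\label{thm:area}
For every $\varepsilon>0$ there is a $c>0$ such that, for all sufficiently large $n$, there is a cube tiling of $\R^n$ in which every facet is adjacent to at least $2^{(1-\varepsilon)n}$ cubes and every contact has area at most $e^{-cn}$.
\end{thm}

Only the constant $c$ can be improved in the second estimate, since by the count above every cube has a contact of area more than $n/2^n$.

We build on the block substitution method of Lagarias and Shor~\cite{ls92} and on a four-dimensional configuration from their paper. Substituting standard lattice blocks into a fixed counterexample gives only $2^{\gamma n}$ neighbors with $\gamma<1$, because crossing a facet leaves the positions modulo $1$ unchanged in a fixed proportion of the coordinates. The new ingredient is a tiling with two distinguished coordinates, called ports, such that crossing \emph{any} facet can change the position modulo $1$ in every port other than the direction of the crossing. Substituting this tiling into its own ports doubles the dimension and loses only a constant factor.

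The paper is organized as follows. Section~\ref{sec:prelim} introduces codes, which describe periodic tilings in propositional terms, and Section~\ref{sec:tilings} relates them to adjacency of cubes. In Section~\ref{sec:exposed} we construct two auxiliary codes of length ten, from which we assemble the code with two ports in Section~\ref{sec:ports}. Both theorems are proved in Section~\ref{sec:recursion}, and Section~\ref{sec:conclusions} lists what remains open. The geometric statements of Section~\ref{sec:tilings} are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

This section fixes our terminology and records two general tools.

\paragraph{Words and Codes.}
A \emph{letter} is a pair $(c,x)$, where the \emph{class} $c$ comes from some finite set and the \emph{sign} $x$ lies in $\F=\{0,1\}$. A \emph{word} of length $n$ is a sequence of $n$ letters. Two words \emph{clash} in coordinate $i$ if their $i$th letters have the same class and different signs.

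Take a Boolean variable $z_{i,c}$ for every coordinate $i$ and class $c$. For a word $w$ with letters $w_i=(c_i,x_i)$, let $[w]$ be the set of assignments with $z_{i,c_i}=x_i$ for all $i$. For a set of words $K$, let $[K]=\bigcup_{w\in K}[w]$. We say that $u$ \emph{meets} $v$ if $[u]\cap[v]\ne\emptyset$, which happens exactly when $u$ and $v$ clash nowhere.

A \emph{code} is a set $K$ of words of length $n$ such that every assignment lies in $[w]$ for exactly one $w\in K$. Each $[w]$ contains a fraction $2^{-n}$ of all assignments, so a code is the same as a set of $2^n$ pairwise clashing words. This way of realizing words as sets is due to Alon, Bohman, Holzman, and Kleitman~\cite{abhk} and to Kisielewicz and Przes{\l}awski~\cite{kp}.

\paragraph{Neighbors.}
A word $v$ is an \emph{$i$-neighbor} of $u$ if the two clash in coordinate $i$ and nowhere else. Write $u^i$ for the word obtained from $u$ by changing the $i$th sign. Distinct words of a code clash somewhere. Hence, for $u$ in a code $K$,
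\begin{equation}\label{eq:nbr}
\text{the $i$-neighbors of $u$ in $K$ are exactly the words of $K$ that meet $u^i$.}
\end{equation}
In particular, they cut $[u^i]$ into nonempty parts, one for each neighbor.

\paragraph{Parity.}
The \emph{parity} $\pi(w)\in\F$ of a word is the sum of its signs. The next lemma is a form of a well-known fact about partitions of the Boolean cube into subcubes, which goes back to Forcade~\cite{forcade}.

\begin{lem}\label{lem:parity}
Let $K$ be a code and let $w\notin K$ be a word of the same length. Then $w$ meets words of $K$ of both parities.
\end{lem}

\begin{proof}
Among the words of $K$ that meet $w$, choose $v$ so that $J=\{j: v_j\ne w_j\}$ is as large as possible. Then $J\neq\emptyset$. For $j\in J$, the class $c_j$ of $v_j$ differs from that of $w_j$. Therefore the function
\[
\chi(z)=(-1)^{\sum_{j\in J}z_{j,c_j}}
\]
sums to zero over $[w]$.

We split this sum over the sets $[w]\cap[u]$, where $u\in K$ meets $w$. Such a set contributes zero unless $u_j$ has class $c_j$ for all $j\in J$. In that case $u$ agrees with $w$ outside $J$, by the choice of $v$. Then $\chi$ is constant on $[w]\cap[u]$ with value $(-1)^{\pi(u)+e}$, where $e$ is the sum of the signs of $w$ outside $J$. The contribution of $v$ is nonzero, so some $u$ with $\pi(u)\ne\pi(v)$ must contribute as well.
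\end{proof}

\paragraph{Block Substitution.}
A \emph{colored code} is a code together with a partition $B=B_0\cup B_1$ into two nonempty parts. The words of $B_x$ have \emph{color} $x$. We call $B$ \emph{exposed} if every word has, for every $i$, an $i$-neighbor in $B$ of the other color. For a class $c$, let $B^c$ be the copy of $B$ in which each class $d$ is renamed $(c,d)$. Copies with different $c$ use disjoint sets of variables, so their words never clash.

Let $K$ and $B$ be colored codes and let $j$ be a coordinate of $K$. If $u\in K$ and $u_j=(c,x)$, then a word \emph{lies over} $u$ if it arises from $u$ by replacing the letter $u_j$ with a word of $B^c_x$, called its \emph{block}. To \emph{substitute} $B$ in coordinate $j$ of $K$ is to form the set of all words that lie over words of $K$, each with the color of the word it lies over. This operation comes from~\cite{ls92}; see~\cite{bdw} for a more general version.

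\begin{lem}\label{lem:subst}
Let $L$ be obtained by substituting $B$ in coordinate $j$ of $K$.
\begin{enumerate}
\item[(a)] $L$ is a colored code, and $[L_0]$ depends only on $j$, $[K_0]$, and $[B_0]$.
\item[(b)] If $K$ and $B$ are exposed, then so is $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given an assignment to the variables of $L$, define $z_{j,c}$ to be the color of the unique word of $B^c$ that it satisfies, and keep the variables outside the block. This is a map to the assignments for $K$, and it depends only on $j$ and $[B_0]$. The words over $u$ partition the preimage of $[u]$. Hence $L$ is a code, and $[L_0]$ is the preimage of $[K_0]$.

(b) Consider a word over $u$ with block $\beta\in B^c_x$, and a coordinate $i$ of $L$. Suppose first that $i$ is outside the block. Take an $i$-neighbor $v\in K$ of $u$ of the other color. If $v_j=u_j$, we use the word over $v$ with block $\beta$. Otherwise $v_j$ and $u_j$ have different classes, and any word over $v$ will do.

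If $i$ is inside the block, take a $j$-neighbor $v\in K$ of $u$ of the other color. Then $v_j=(c,x+1)$, and we use as block an $i$-neighbor of $\beta$ in $B^c_{x+1}$.
\end{proof}

\section{From Codes to Cube Tilings}\label{sec:tilings}

A \emph{cube tiling} is a partition of $\R^n$ into cubes $[0,1)^n+t$, where the \emph{corner} $t$ runs over a set $T\subset\R^n$. Facets and contacts always refer to the closed cubes. We need two facts about tilings, whose proofs are given in Appendix~\ref{app}. The first yields the upper bound in Theorem~\ref{thm:main} and does not assume periodicity.

\begin{prop}\label{prop:upper}
In any cube tiling of $\R^n$, every cube has a facet that is adjacent to at most $(2^n-1)/n$ cubes.
\end{prop}

The second adds the count of neighbors to the familiar passage from cliques in Keller graphs to periodic tilings~\cite{cs,bhmn}. Let $K$ be a code of length $n$ with at most $s$ classes in each coordinate, numbered from $\{0,\dots,s-1\}$. To a word $w$ with letters $(c_i,x_i)$ we assign the point $t(w)\in\R^n$ with coordinates $c_i/s+x_i$.

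\begin{prop}\label{prop:realize}
The corners $T=\{t(w):w\in K\}+2\Z^n$ define a cube tiling. Let $F$ be a facet orthogonal to the $i$th axis of a cube with corner in $t(u)+2\Z^n$. Then the cubes adjacent to $F$ are in bijection with the $i$-neighbors of $u$ in $K$. If such a neighbor differs from $u$ in class in $d$ coordinates, then its contact has area at most $(1-1/s)^d$.
\end{prop}

It remains to find codes in which every word has many $i$-neighbors for every $i$.

\section{A Pair of Exposed Codes}\label{sec:exposed}

In this section we construct two exposed codes that divide the assignments into the same two color regions and yet have no word in common.

\subsection{Length Four}

Table~\ref{tbl:ls} lists three disjoint sets of words of length four. A digit $c+2x$, with $c,x\in\{0,1\}$, stands for the letter $(c,x)$. So two digits clash when they differ by $2$. Lagarias and Shor~\cite[Table~2]{ls92} extracted these sets from a clique of Corr\'adi and Szab\'o~\cite{cs} and showed that $V\cup Z$ and $W\cup Z$ each consist of $16$ pairwise clashing words. This can also be read off the table. Thus both sets are codes, and $[V]=[W]$ is the complement of $[Z]$.

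\begin{table}[ht]
\caption{The sets called $S_0$, $S_0'$, and $S_2$ in~\cite{ls92}.}
\label{tbl:ls}
\centering
\smallskip
\begin{tabular}{c@{\qquad}l}
\toprule
$V$ & 0000\ \ 0012\ \ 0213\ \ 0230\ \ 0332\ \ 1020\ \ 2100\ \ 2112\ \ 2220\ \ 2301\ \ 2322\ \ 3132\\
$W$ & 0303\ \ 1011\ \ 1113\ \ 1130\ \ 1323\ \ 1331\ \ 2211\ \ 3001\ \ 3022\ \ 3103\ \ 3223\ \ 3231\\
$Z$ & 0211\ \ 1132\ \ 2303\ \ 3020\\
\bottomrule
\end{tabular}
\end{table}

We give color $0$ to the words of $V$ and $W$, and color $1$ to those of $Z$.

\begin{lem}\label{lem:four}
The colored codes $V\cup Z$ and $W\cup Z$ are exposed.
\end{lem}

\begin{proof}
In each coordinate, the four words of $Z$ have four different digits. A word $u\in V\cup W$ therefore clashes with exactly one word of $Z$ in each coordinate, which makes four clashes in total. Since $u$ clashes with all four words of $Z$, it clashes with each of them exactly once. So $u$ has an $i$-neighbor in $Z$ for every $i$.

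Now let $u\in Z$. Only one word of $Z$ clashes with $u$ in coordinate $i$. That word differs from $u$ in every coordinate, so it is not $u^i$ and does not cover $[u^i]$. Hence $u^i$ meets a word of $V$ and a word of $W$, and these are $i$-neighbors of $u$ by~\eqref{eq:nbr}.
\end{proof}

\subsection{Length Ten}

The two codes above still share the words of $Z$. One round of substitution, similar to the one behind the ten-dimensional counterexample in~\cite{ls92}, removes the overlap.

\begin{lem}\label{lem:ten}
There are exposed codes $S$ and $S'$ of length $10$ such that $[S_0]=[S'_0]$ and $S\cap S'=\emptyset$. Together they use at most four classes in each coordinate.
\end{lem}

\begin{proof}
Obtain $S$ by substituting $V\cup Z$ in the second and third coordinates of $V\cup Z$. Obtain $S'$ in the same way with $W$ in place of $V$ throughout. By Lemmas~\ref{lem:subst} and~\ref{lem:four}, both are exposed codes and $[S_0]=[S'_0]$. The bound on the classes is clear.

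Suppose that $w\in S\cap S'$. The word $u$ over which $w$ lies can be recovered from $w$: a block shows the class of the letter that it replaced, and that letter has sign $1$ exactly when the block is a copy of a word of $Z$. Thus $u\in(V\cup Z)\cap(W\cup Z)=Z$. But the middle digits of the words of $Z$ are $21$, $13$, $30$, and $02$, and each of these pairs contains a letter of sign $0$. The corresponding block of $w$ is then a copy of a word of $V\cap W$, which is empty.
\end{proof}

\section{A Code with Two Ports}\label{sec:ports}

We now come to the central construction. A colored code is \emph{balanced} if half of its words have each color.

\begin{thm}\label{thm:ports}
There is a balanced colored code $H$ of length $42$, with at most four classes in each coordinate, that has the following property. For every $u\in H$ and every coordinate $i$, some $i$-neighbor $v\in H$ of $u$ has the other color and differs from $u$ in class in each coordinate of $\{1,2\}\setminus\{i\}$.
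\end{thm}

Coordinates $1$ and $2$ are the \emph{ports}, and the other $40$ are the \emph{control} coordinates. The idea is as follows. In a square tiling of the plane one can shift rows or columns, but not both. The control variables will decide which of the two is done in the ports, and we arrange that no single word determines this decision. Every word then has a neighbor of each kind. Exposure will take care of the neighbors in the control coordinates.

\subsection{The Ports}

For $h,a,b,x,y\in\F$, consider the word of length two
\[
\rho=\Big(\big((h,a),x\big),\ \big((h,b),y\big)\Big),
\]
with classes $(h,a)$ and $(h,b)$ and signs $x$ and $y$. We call these $32$ words \emph{port words}. We give $\rho$ the color $x+y$ and define
\[
h(\rho)=h,\qquad \tau_1(\rho)=(0,\,a,\,b+x),\qquad \tau_2(\rho)=(1,\,b,\,a+y),\qquad
\lambda(\rho)=\tau_1(\rho)+\tau_2(\rho).
\]
Note that $\lambda(\rho)$ lies in the set $\Lambda=\{1\}\times\F^2$, which has four elements. For $h\in\F$ and $\tau\in\F^3$, let
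\[
P(h,\tau)=\big\{\rho:\ h(\rho)=h\ \text{ and }\ \tau\in\{\tau_1(\rho),\tau_2(\rho)\}\big\}.
\]

\begin{lem}\label{lem:plane}
Each $P(h,\tau)$ is a balanced colored code of length two.
\end{lem}

\begin{proof}
Let $\tau=(0,a,c)$. Then $P(h,\tau)$ contains exactly one word for each pair of signs $(x,y)$, and its classes are $(h,a)$ and $(h,c+x)$. Two such words clash in the first coordinate if their values of $x$ differ, and in the second otherwise. The case $\tau=(1,b,c)$ is symmetric.
\end{proof}

\subsection{The Control Coordinates}

Divide the control coordinates into four groups of ten, indexed by $\Lambda$. Let $S$ and $S'$ be the codes of Lemma~\ref{lem:ten}, and write $\kappa(w)$ for the color of $w\in S\cup S'$. An assignment $z$ to the control variables satisfies a unique word $s_\lambda(z)\in S$ in each group $\lambda$. Put
\[
h(z)=\sum_{\lambda\in\Lambda}\kappa(s_\lambda(z))\in\F,
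\qquad
\tau(z)=\sum_{\lambda\in\Lambda}\pi(s_\lambda(z))\,\lambda\in\F^3 .
\]

We define $H$ to be the set of all words $(\rho,w)$, where $\rho$ is a port word and $w=(w_\lambda)_{\lambda\in\Lambda}$ satisfies
\begin{gather}
w_{\lambda(\rho)}\in S',\qquad w_\lambda\in S\quad\text{for }\lambda\ne\lambda(\rho),\label{eq:type}\\
\sum_{\lambda\in\Lambda}\kappa(w_\lambda)=h(\rho),\qquad
\sum_{\lambda\ne\lambda(\rho)}\pi(w_\lambda)\,\lambda\in\{\tau_1(\rho),\tau_2(\rho)\}.\label{eq:select}
\end{gather}
The color of $(\rho,w)$ is the color of $\rho$.

\begin{lem}\label{lem:control}
Fix a port word $\rho$.
\begin{enumerate}
\item[(a)] The sets $[w]$ with $(\rho,w)\in H$ partition $\{z:\rho\in P(h(z),\tau(z))\}$.
\item[(b)] On each of these sets, $\tau(z)$ takes both of the values $\tau_1(\rho)$ and $\tau_2(\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
The words $w$ satisfying~\eqref{eq:type} form a product of four codes, which is a code of length $40$. Let $w$ be one of them and let $z\in[w]$. For $\lambda\ne\lambda(\rho)$ we have $s_\lambda(z)=w_\lambda$. In the remaining group, $s_{\lambda(\rho)}(z)$ has the same color as $w_{\lambda(\rho)}$, because $[S_0]=[S'_0]$. Therefore
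\begin{equation}\label{eq:values}
h(z)=\sum_{\lambda\in\Lambda}\kappa(w_\lambda),\qquad
\tau(z)=\sum_{\lambda\ne\lambda(\rho)}\pi(w_\lambda)\,\lambda\;+\;\pi\big(s_{\lambda(\rho)}(z)\big)\,\lambda(\rho).
\end{equation}
Adding $\lambda(\rho)$ interchanges $\tau_1(\rho)$ and $\tau_2(\rho)$. So $w$ satisfies~\eqref{eq:select} if and only if $\rho\in P(h(z),\tau(z))$. This proves~(a).

Since $S\cap S'=\emptyset$, Lemma~\ref{lem:parity} shows that $w_{\lambda(\rho)}$ meets words of $S$ of both parities. The last term in~\eqref{eq:values} thus takes both values $0$ and $\lambda(\rho)$ on $[w]$, which proves~(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ports}}

Consider an assignment to all variables, with control part $z$. By Lemma~\ref{lem:plane}, its port part satisfies exactly one $\rho\in P(h(z),\tau(z))$. By Lemma~\ref{lem:control}(a), the assignment satisfies exactly one word of $H$ beginning with this $\rho$, and none beginning with another port word. So $H$ is a code. For each fixed $z$, half of the assignments to the port variables give each color, so $H$ is balanced. By construction it uses at most four classes in each coordinate.

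Let $u=(\rho,w)\in H$, where $\rho$ has parameters $h,a,b,x,y$, and let $i$ be a coordinate.

\smallskip
Case 1) $i=1$. By Lemma~\ref{lem:control} there is a $z\in[w]$ with $h(z)=h$ and $\tau(z)=(0,a,b+x)$. Then $P(h(z),\tau(z))$ contains
\[
\rho'=\Big(\big((h,a),x+1\big),\ \big((h,b+1),y\big)\Big).
\]
By Lemma~\ref{lem:control}(a) there is a word $v=(\rho',w')\in H$ with $z\in[w']$. Since $w$ and $w'$ meet, $u$ and $v$ clash only in the first coordinate. They have different classes in the second coordinate, and they have different colors.

\smallskip
Case 2) $i=2$. We argue in the same way, with $\tau(z)=(1,b,a+y)$ and
\[
\rho'=\Big(\big((h,a+1),x\big),\ \big((h,b),y+1\big)\Big).
\]

Case 3) $i$ is a control coordinate, say in group $\mu$. Since $S$ and $S'$ are exposed, $w_\mu^i$ meets a word of the color opposite to that of $w_\mu$. As $S$ and $S'$ have the same color regions, there is a $z\in[w^i]$ with $\kappa(s_\mu(z))\ne\kappa(w_\mu)$. In the other three groups $\kappa(s_\lambda(z))=\kappa(w_\lambda)$, and hence $h(z)=h+1$.

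By Lemma~\ref{lem:plane} we can choose $\rho'\in P(h+1,\tau(z))$ of the color opposite to that of $\rho$. By Lemma~\ref{lem:control}(a) there is a word $v=(\rho',w')\in H$ with $z\in[w']$. Because $h(\rho')\ne h(\rho)$, the words $u$ and $v$ have different classes in both ports. Thus $v$ meets $u^i$, and it is an $i$-neighbor of $u$ by~\eqref{eq:nbr}.\qed

\section{The Recursive Construction}\label{sec:recursion}

\subsection{The Number of Neighbors}

Call a colored code of length $n$ \emph{$p$-rich} if it is balanced and every word has, for every $i$, at least $p\,2^n$ $i$-neighbors of the other color. This forces $p\le 1/2$. Let $E_n$ be the code of the standard lattice tiling, which has a single class in each coordinate, colored by parity. It is $2^{-n}$-rich.

\begin{lem}\label{lem:step}
Let $A$ and $B$ be $p$-rich codes of lengths $k$ and $l$. Substituting $A$ in the first port of $H$ and $B$ in the second gives a $2^{-41}p$-rich code of length $n=k+l+40$.
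\end{lem}

\begin{proof}
The result is a code by Lemma~\ref{lem:subst}. Exactly $2^{k-1}2^{l-1}$ words lie over each word of $H$, so it is balanced. Consider a word over $u\in H$ with blocks $\alpha$ and $\beta$, and a coordinate $i$.

Suppose that $i$ lies in the block $\alpha\in A^c_x$. Let $v$ be the $1$-neighbor of $u$ provided by Theorem~\ref{thm:ports}. Its first letter is $(c,x+1)$. We form words over $v$ by taking as first block any $i$-neighbor of $\alpha$ in $A^c_{x+1}$, and as second block any of the $2^{l-1}$ available words. No second block clashes with $\beta$, because $v_2$ and $u_2$ have different classes. The control parts of $u$ and $v$ do not clash either. We obtain at least
\[
p\,2^k\cdot 2^{l-1}=2^{-41}p\,2^n
\]
$i$-neighbors, all of the other color. The case that $i$ lies in $\beta$ is symmetric.

If $i$ is a control coordinate, let $v$ be the $i$-neighbor of $u$ provided by Theorem~\ref{thm:ports}. It differs from $u$ in class in both ports. So all words over $v$ are $i$-neighbors of the other color, and their number is $2^{n-42}\ge 2^{-41}p\,2^n$.
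\end{proof}

\begin{prop}\label{prop:rich}
For every $n\ge2$ there is an $n^{-41}$-rich code of length $n$ with at most $n^2$ classes in each coordinate.
\end{prop}

\begin{proof}
For $2\le n\le 43$ we have $2^{-n}\ge n^{-41}$, and $E_n$ will do. For $n\ge44$, put $k=\lfloor (n-40)/2\rfloor$ and $l=\lceil (n-40)/2\rceil$, so that $2\le k\le l\le n/2$. By induction there are $(n/2)^{-41}$-rich codes of lengths $k$ and $l$ with at most $(n/2)^2$ classes in each coordinate. Lemma~\ref{lem:step} turns them into an $n^{-41}$-rich code of length $n$. It has at most $4(n/2)^2=n^2$ classes in each coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, apply Proposition~\ref{prop:realize} with $s=n^2$ to the code of Proposition~\ref{prop:rich}.
\end{proof}

\subsection{The Size of the Contacts}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
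We may assume that $\varepsilon<1$. Fix $m\ge2$ with $41\log_2 m\le\varepsilon m/2$, and let $K$ be the code of length $m$ from Proposition~\ref{prop:rich}. Every $u\in K$ has at least $2^{(1-\varepsilon/2)m}\ge 2$ $j$-neighbors for every $j$. In particular $u^j\notin K$, by~\eqref{eq:nbr}.

Let $n\ge 4m/\varepsilon$ and $r=\lfloor n/m\rfloor$. Substitute $E_r$ or $E_{r+1}$ in each coordinate of $K$ so as to obtain a code $L$ of length $n$. It has at most $m^2$ classes in each coordinate. Let $w\in L$ lie over $u$, and let $i$ be a coordinate in the block that replaced $u_j$.

A $j$-neighbor of $u$ that differs from $u$ in class in $d$ coordinates covers a fraction $2^{-d}$ of $[u^j]$. These fractions add up to $1$, so some $j$-neighbor $v$ has $d\ge(1-\varepsilon/2)m$. We form words over $v$ from $w$ as follows. We change the $i$th sign, keep the blocks at which $u$ and $v$ agree, and choose the remaining $d$ blocks freely among those of the required class and parity. All these words are $i$-neighbors of $w$, and their number is at least
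\[
2^{(r-1)d}\ge 2^{(1-\varepsilon/2)(n-2m)}\ge 2^{(1-\varepsilon)n}.
\]

On the other hand, $w^i\notin L$ because $u^j\notin K$. So every $i$-neighbor of $w$ differs from $w$ in class in some coordinate, and hence throughout some block. By Proposition~\ref{prop:realize} with $s=m^2$, every contact in the tiling defined by $L$ has area at most
\[
(1-m^{-2})^r\le e^{-n/(2m^3)}.\qedhere
\]
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

We have measured the failure of Keller's conjecture by the number $N_n$ of cubes that can be made adjacent to every facet. The conjecture predicted $N_n=1$, whereas in fact $\log_2N_n=n-\Theta(\log n)$. The only outside input to the proof is the list of $28$ words in Table~\ref{tbl:ls}.

We have not determined the power of $n$. The exponent $41$ reflects the number of control coordinates, which we did not try to minimize, and we do not know whether $N_n$ has order $2^n/n$. The number of classes in our codes grows with $n$, and it would be interesting to know whether Theorem~\ref{thm:main} can be realized with half-integral corners, that is, in the Keller graphs $G_{n,2}$. Finally, our results concern contacts along facets. They do not address the problem of Lagarias and Shor~\cite{ls92,ls94} on common faces of lower dimension.

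\appendix

\section{Appendix}\label{app}

Here we prove the two propositions of Section~\ref{sec:tilings}. Let $t\ne t'$ be corners in a cube tiling. Since the two cubes are disjoint, $|t'_j-t_j|\ge1$ for some $j$. It follows that the cube at $t'$ is adjacent to the upper facet of the cube at $t$ in direction $i$ if and only if
\begin{equation}\label{eq:adj}
t'_i-t_i=1\qquad\text{and}\qquad |t'_j-t_j|<1\quad\text{for all }j\ne i.
\end{equation}
For the lower facet the first condition becomes $t'_i-t_i=-1$. In both cases the contact has area $\prod_{j\ne i}(1-|t'_j-t_j|)$. The contacts on one facet have total area $1$. So a facet is adjacent to a single cube exactly when it is a facet of that cube too, which explains why Keller's conjecture is equivalent to $N_n=1$.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Translate the tiling so that the given cube has corner $0$. By~\eqref{eq:adj}, a cube $[0,1)^n+t'$ is adjacent to at most one of its $n$ upper facets. If it is adjacent to one, then it contains the point $(\lceil t'_1\rceil,\dots,\lceil t'_n\rceil)$, which is a nonzero element of $\{0,1\}^n$. Distinct cubes contain distinct points. The $n$ upper facets are therefore adjacent to at most $2^n-1$ cubes in total.
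\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
A point $\xi\in\R^n$ defines the assignment
\[
z_{i,c}=\lfloor \xi_i-c/s\rfloor \bmod 2.
\]
It lies in a cube with corner in $t(w)+2\Z^n$ if and only if this assignment lies in $[w]$, and that cube is then unique. Since $K$ is a code, every point lies in exactly one cube.

Two words $u$ and $v$ clash in coordinate $j$ if and only if $t(v)_j-t(u)_j\equiv1\pmod 2$. Every other residue modulo $2$ has a unique representative in $(-1,1)$, while the residue $1$ has none. Fix a corner $t\in t(u)+2\Z^n$. Then $t(v)+2\Z^n$ contains a point $t'$ satisfying~\eqref{eq:adj} if and only if $v$ is an $i$-neighbor of $u$, and in that case it contains exactly one. The same holds for the lower facet. In each coordinate where the classes of $u$ and $v$ differ, $|t'_j-t_j|\ge1/s$. This gives the bound on the area.
\end{proof}

\end{document}
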